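\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,textcomp}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\N}{\textnumero}

\title{A short proof of the classification of smooth Fano 3-folds satisfying Condition $(\mathbf{A})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abban, Cheltsov, Kishimoto and Mangolte sorted the $105$ families of smooth Fano 3-folds according to
whether finite abelian groups of automorphisms must have fixed points.
We give a simpler proof of their theorem.
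\end{abstract}

\maketitle

We work over $\CC$, and varieties are projective. The letter $A$ always denotes a finite abelian group,
and $\omega$ is a primitive cube root of unity.

\section{Introduction}

The existence of a point fixed by a finite abelian group is one of the basic equivariant birational invariants
of a smooth variety. One says that $X$ satisfies Condition~$(\mathbf{A})$ if $X^A\ne\varnothing$ for all finite
abelian subgroups $A\subset\Aut(X)$. For smooth Fano 3-folds, numbered as in \cite{Book},
this condition was analysed by Abban, Cheltsov, Kishimoto and Mangolte. The aim of this paper is to reprove their result.

\begin{mtheorem*}[{\cite{ACKM}}]
Condition~$(\mathbf{A})$ holds for all smooth members of the families
\begin{center}
\N 1.10, 1.11, 1.15, 2.1, 2.9, 2.11, 2.13, 2.14, 2.15, 2.17, 2.20, 2.22, 2.26, 2.28, 2.30, 2.31, 2.35, 2.36,\\
3.8, 3.11, 3.14, 3.15, 3.16, 3.18, 3.21, 3.22, 3.23, 3.24, 3.26, 3.29, 3.30, 4.5, 4.9, 4.11, 5.1.
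\end{center}
It fails for all smooth members of the families
\begin{center}
\N 1.14, 1.16, 1.17, 2.25, 2.27, 2.29, 2.32, 2.33, 2.34, 3.17, 3.19, 3.20, 3.25, 3.27, 3.28, 3.31,\\
4.1, 4.2, 4.3, 4.4, 4.6, 4.7, 4.8, 4.10, 4.12, 5.2, 5.3, 6.1, 7.1, 8.1, 9.1, 10.1.
\end{center}
It fails for at least one smooth member of each of the other families, namely
\begin{center}
\N 1.1, 1.2, 1.3, 1.4, 1.5, 1.6, 1.7, 1.8, 1.9, 1.12, 1.13, 2.2, 2.3, 2.4, 2.5, 2.6, 2.7, 2.8, 2.10, 2.12,\\
2.16, 2.18, 2.19, 2.21, 2.23, 2.24, 3.1, 3.2, 3.3, 3.4, 3.5, 3.6, 3.7, 3.9, 3.10, 3.12, 3.13, 4.13.
\end{center}
\end{mtheorem*}

The original proof is spread over two papers: $51$ of the families are treated in \cite{NullA}, and the others in \cite{ACKM}.
The proof below covers all $105$ families and uses no result of either paper. It is shorter for three reasons.
\begin{itemize}
\item Most of the first list follows from one determinant computation (Lemma~\ref{lemma:commutator}).
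For instance, an abelian group that acts on $\PP^3$ and preserves a smooth curve of degree $d$ and genus $g$
has a fixed point whenever $d-g$ is even.
\item The family \N 1.10 needs no birational geometry. Its Betti numbers and the equality $h^0(-K_X)=14$
already force a fixed point (Lemma~\ref{lemma:V22}).
\item The counterexamples come in series, and most are smooth by Bertini's theorem (Lemma~\ref{lemma:Bertini})
or by projective duality (Lemma~\ref{lemma:duality}). In particular, each of the families \N 1.7, 1.8, 1.9
comes down to one short polynomial that can be checked by hand.
\end{itemize}

Several ingredients come from earlier work. Lemma~\ref{lemma:commutator} concerns the classical commutator pairing of a theta group.
It is a variant of Duncan's lemma \cite[Lemma~2.4]{NullA}, and the obstruction it measures is the Amitsur group,
studied for Fano 3-folds in \cite{Sharma-2}. Passing to an equivariant contraction is the strategy of \cite{ACKM,NullA}.
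Lemma~\ref{lemma:duality} is a standard consequence of biduality, see \cite{Prokhorov} for its use in genus~$8$.
We claim no novelty for the individual 3-folds and actions, many of which occur in some form in \cite{ACKM,NullA,Book}.
In particular, the diagonal actions, the Klein group acting on $\PP^3$, and the groups used for
\N 1.5, 1.6, 1.8, 2.4, 3.20 follow \cite{ACKM}.

Two examples in the May 2025 version of \cite{ACKM} have to be changed.
The group given there for \N 1.3 is cyclic and fixes $[0:0:0:1:i:-1:-i]$,
and the group given for \N 4.7 fixes $([0:1:0],[0:0:1])$.
Examples~\ref{example:split} and~\ref{example:flag} replace them, so the statement is unaffected.

From the classification \cite{Book,IP,MM} we take the standard descriptions of the families and their numerical invariants,
including both extremal contractions when the Picard rank is two.
We also use the fact that, apart from the products and \N 1.14, 2.25, 4.1, 4.2,
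each family in the second list has a single smooth member. Other results are stated where they are needed.

The Main Theorem is proved in Section~\ref{section:main}. Appendix~\ref{section:Picard} checks that the contractions we use are equivariant.

\section{Proof of the Main Theorem}
\label{section:main}

Let $\Gamma\subset\mathrm{PGL}_2(\CC)$ be the Klein group generated by $t\mapsto -t$ and $t\mapsto 1/t$.
A finite abelian subgroup of $\mathrm{PGL}_2(\CC)$ is either cyclic, and then it fixes a point of $\PP^1$,
or conjugate to $\Gamma$, and then it does not. We write $Q$ for the smooth quadric 3-fold,
and $V_d$ for a smooth del Pezzo 3-fold of degree $d$.

Recall from \cite{KPS,MU} that $\Aut(V_5)=\mathrm{PGL}_2(\CC)$, and that $V_5\subset\PP^6$ is the closure of the orbit
of the binary sextic $xy(x^4-y^4)$. The stabilizer of this point is $\mathfrak{S}_4$,
and every sextic in the boundary of the orbit has a root of multiplicity at least $5$.

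\subsection{Existence of fixed points}

Suppose that $A$ acts on a variety $Y$ and preserves the class of a line bundle $L$.
Lifts of $g,h\in A$ to $L$ commute up to a scalar $e_L(g,h)$, which does not depend on the lifts.
We have $e_{L\otimes M}=e_Le_M$, and $e_L=1$ if the action lifts to $L$.

\begin{lemma}
\label{lemma:commutator}
If $Z\subseteq Y$ is an $A$-invariant closed subscheme, then $e_L^{\chi(L|_Z)}=1$.
An action of $A$ on $\PP^n$ has a fixed point if and only if $e_{\OO(1)}=1$.
\end{lemma}

\begin{proof}
The lifts act on each $H^i(Z,L|_Z)$, and a commutator has determinant $1$. This gives the first assertion.
Taking $Z$ to be a point, we get the ``only if'' part of the second one.
The ``if'' part holds because commuting matrices have a common eigenvector.
\end{proof}

\begin{lemma}
\label{lemma:V22}
Every smooth member $X$ of the family \N 1.10 satisfies Condition~$(\mathbf{A})$.
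\end{lemma}

\begin{proof}
We have $\Pic(X)=\ZZ K_X$, $(-K_X)^3=22$, $h^0(-K_X)=14$ and $b_3(X)=0$.
Since $X$ is a rational 3-fold, $H^*(X,\ZZ)$ has no torsion \cite{AM}.

Let $g$ be an automorphism of prime order $p$. It acts trivially on cohomology,
so the Euler number of $X^g$ is $4$ by the Lefschetz formula.
By Smith's inequality \cite[Chapter~III]{Bredon}, the sum of the mod $p$ Betti numbers of $X^g$ is at most that of $X$, which is $4$.
Thus $X^g$ has no odd cohomology, and its Betti numbers add up to $4$.
A smooth surface in $|-mK_X|$ has Euler number $24m+22m^2(m-1)>4$.
Hence $X^g$ consists of $k\in\{0,2,4\}$ isolated points and $2-k/2$ smooth rational curves.

Let $A\subset\Aut(X)$ be nontrivial, and suppose that $X^A=\varnothing$.
If $|A|$ is odd, take $g\in A$ of prime order. Then $A$ either permutes four isolated points of $X^g$,
or preserves a rational curve in $X^g$. In both cases it fixes a point. So $|A|$ is even.

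Let $g\in A$ be an involution. The holomorphic Lefschetz formula \cite{AS} expresses the trace of $g$ on $\sum(-1)^iH^i(X,L)$,
for a $g$-linearized line bundle $L$, as a sum over the components of $X^g$.
A point contributes $\varepsilon/8$, and a curve $C$ contributes $\varepsilon(2L-K_X)\cdot C/8$,
where $\varepsilon$ is the sign by which $g$ acts on $L$ along the component.
Let $d$ be the total anticanonical degree of the fixed curves, and let $t$ be the trace of $g$ on $H^0(-K_X)$.
For $L=\OO_X$ and $L=-K_X$ we get
$$
1=\frac{k+d}{8},\qquad t=\frac{3d-k}{8}=3-\frac{k}{2}.
$$
Since $t\equiv 14 \pmod 2$, we have $k=t=2$. In particular, $g$ fixes exactly one curve $C_g\simeq\PP^1$ pointwise.
Moreover, $A$ contains no subgroup $(\ZZ/2\ZZ)^3$, because its invariants in $H^0(-K_X)$ would have dimension $(14+7\cdot 2)/8$.
Thus, in additive notation, $|A/2A|=|A[2]|\leqslant 4$.

The group $A$ acts on $C_g$ without fixed points, hence through $\Gamma$.
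So $|A[2]|=4$, and the kernel of this action is $2A$. In particular, $g\in 2A$.
This holds for all involutions, so $A[2]\subseteq 2A$ fixes $C_g$ pointwise.
As no involution fixes a surface pointwise, all three involutions of $A$ act as $-1$ on the normal bundle of $C_g$.
This is impossible, because one of them is the product of the other two.
\end{proof}

\begin{lemma}
\label{lemma:positive}
Every smooth member $X$ of the other families in the first list satisfies Condition~$(\mathbf{A})$.
\end{lemma}

\begin{proof}
Let $A\subset\Aut(X)$. If $X=V_1$ (\N 1.11), then $A$ fixes the unique base point of $|-\frac12K_X|$.
If $X=V_5$ (\N 1.15), then either $A$ lies in a torus and fixes a point by Borel's theorem,
or $A$ is conjugate to a subgroup of the stabilizer $\mathfrak{S}_4$.

In all other cases, $X$ has the birational morphism $f\colon X\to Y$ indicated below.
By Lemma~\ref{lemma:Picard}, it is $A$-equivariant, and, except in \N 5.1, each $f$-exceptional prime divisor is $A$-invariant.
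We call the images of these divisors \emph{centres}.
By Koll\'ar and Szab\'o \cite[Appendix]{RY}, the existence of an $A$-fixed point is an equivariant birational invariant of smooth varieties.
So, if $Y$ is smooth, it suffices to find a fixed point in $Y$. Write $e=e_{\OO(1)}$.

(1) In \N 2.1 we have $Y=V_1$, and in \N 2.14, 2.20, 2.22, 2.26 we have $Y=V_5$. These were treated above.

(2) In \N 2.35, 3.11, 3.14, 3.16, 3.23, 3.26, 3.29, 3.30, 4.9 we have $Y=\PP^3$, and in \N 4.11 we have $Y=\PP^1\times\PP^2$.
In each case one of the centres is a point.

(3) In \N 2.9, 2.15, 2.17, 2.28, 2.30, 3.18 we have $Y=\PP^3$, and one centre is a curve $Z$ whose degree and genus are
$(d,g)=(7,5)$, $(6,4)$, $(5,1)$, $(3,1)$, $(2,0)$, $(2,0)$, respectively.
Lemma~\ref{lemma:commutator}, applied to $Y$ and to $Z$, gives $e^4=e^{d+1-g}=1$. So $e=1$.

(4) In \N 2.11 we have $Y=V_3\subset\PP^4$, and in \N 2.31, 3.15 we have $Y=Q\subset\PP^4$. One centre is a line.
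Then $e^5=e^2=1$, so $A$ fixes a point of this line.

(5) In \N 3.8, 3.21, 3.22, 3.24, 4.5 we have $Y=\PP^1\times\PP^2$. Put $F=\OO(1,0)$ and $H=\OO(0,1)$, so that $e_F^2=e_H^3=1$.
One centre is a rational curve $Z$ that projects isomorphically to a line or a conic in $\PP^2$, with
$(a,b)=(F\cdot Z,H\cdot Z)=(4,2)$, $(2,1)$, $(0,2)$, $(1,1)$, $(2,1)$, respectively.
Its image in $\PP^2$ is an invariant divisor, so $e_H^b=1$ and hence $e_H=1$.
Restricting $F$ and $F\otimes H$ to $Z$, we get $e_F^{a+1}=e_F^{a+b+1}=1$. One of these exponents is odd, so $e_F=1$.
Thus $A$ fixes a point in each factor.

(6) In \N 2.36, the morphism $f$ contracts a plane with normal bundle $\OO(-2)$.
On this plane we have $e^2=e^3=1$, so it contains a fixed point.

(7) In \N 5.1 we have $Y=Q$, and the centres are a smooth conic and three points on it.
So $A$ acts on $\PP^1$ preserving a set of three points. Again $e^2=e^3=1$.

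(8) In \N 2.13 we have $Y=Q$, and the centre is a curve $Z$ of genus $2$ that spans $\PP^4$.
Then $A$ acts faithfully on $Z$, hence on $H^0(K_Z)=\CC^2$, so $A$ is generated by two elements.
Diagonalize $A\subset\Aut(Q)=\mathrm{SO}_5(\CC)$. If no common eigenvector were isotropic,
the five characters would be distinct and would take values in $\{\pm1\}$. But $A$ has at most four such characters.
\end{proof}

\subsection{Actions without fixed points}

If $Y^A=\varnothing$, then $X^A=\varnothing$ for every equivariant morphism $X\to Y$,
in particular for every blowup with an invariant centre. We use this without further mention.
The actions need not be faithful. Letting $\Gamma$ act on the first factor, we dispose of the products of $\PP^1$
with del Pezzo surfaces, which form the families
\begin{center}
\N 2.34, 3.27, 3.28, 4.10, 5.3, 6.1, 7.1, 8.1, 9.1, 10.1.
\end{center}
The remaining $60$ families are named in the headings of the examples. We begin with diagonal actions.

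\begin{lemma}
\label{lemma:Bertini}
Let $A$ have exponent $d$ and act on a smooth variety $Y$ and on a globally generated line bundle $L$ over it.
Suppose that $Y^A$ is finite. Let $m_j$ be a basis of $H^0(L)$ consisting of eigenvectors, and let $s=\sum a_jm_j^d$ with general $a_j$.
Then $D=\{s=0\}$ is smooth and invariant, and $D^A=\varnothing$.
If $d=2$, then $A\times\mu_2$ acts without fixed points on the double cover $\{w^2=s\}$ of $Y$.
\end{lemma}

\begin{proof}
The sections $m_j^d$ are invariant and have no common zero. So $D$ is smooth by Bertini's theorem and misses $Y^A$.
The double cover lies in the total space of $L$, where $A$ commutes with $w\mapsto-w$,
and the fixed locus of this involution on the cover is $D$.
\end{proof}

If $Y$ is smooth and toric, we can take for $A$ the $d$-torsion subgroup of the torus, for any $d\geqslant2$.
Indeed, in each toric chart it fixes only the origin.

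\begin{example}[\N 1.2, 1.4, 1.13, 1.14, 2.5, 2.6, 2.10]
Applying Lemma~\ref{lemma:Bertini} repeatedly to projective space, we obtain diagonal equations for a quartic (\N 1.2), a cubic (\N 1.13)
and an intersection of three quadrics (\N 1.4). Applying it to $\OO(1,1)$ on $\PP^2\times\PP^2$ with $d=2$, we obtain \N 2.6.
A pencil of quadrics with smooth base locus of codimension two can be diagonalized \cite{Reid}.
So \emph{every} member of \N 1.14 is given by $\sum x_i^2=\sum a_ix_i^2=0$, and the group of sign changes fixes none of its points.
Blowing up the curve $x_0=x_1=0$ in the cubic and in the intersection of two quadrics, we get \N 2.5 and \N 2.10.
\end{example}

\begin{example}[\N 1.16, 2.7, 2.23, 2.29, 3.10, 3.19, 3.20, 4.4]
The group of sign changes has no fixed point on $Q=\{x_0^2+\dots+x_4^2=0\}$ (\N 1.16).
Let $q$ and $q'$ be general diagonal quadratic forms. In $Q$, we blow up the following invariant centres:
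\begin{itemize}
\item the curve $q=q'=0$ (\N 2.7), or the curve $x_0=q=0$ (\N 2.23);
\item the conic $x_0=x_1=0$ (\N 2.29), and then the disjoint conic $x_2=x_3=0$ (\N 3.10);
\item the two points $x_0=x_1=x_2=0$ (\N 3.19), and then the strict transform of the conic $x_0=x_1=0$ (\N 4.4).
\end{itemize}
The subgroup given by $\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4=1$ still acts on the coordinates by five distinct characters,
so it has no fixed point on $Q$. It preserves the pair of disjoint lines $x_0=x_1\pm ix_2=x_3\pm ix_4=0$, with equal signs.
This gives \N 3.20.
\end{example}

\begin{example}[\N 3.31, 4.2]
The member of \N 3.31 is the blowup of the vertex of the cone in $\PP^4$ over a smooth quadric surface $S\subset\PP^3$.
Every member of \N 4.2 is its blowup along a quartic elliptic curve $C\subset S$.
Diagonalize the quadrics in $\PP^3$ that contain $C$. Then the sign changes act on both 3-folds,
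which map equivariantly onto $S$, and $S$ has no fixed point.
\end{example}

\begin{example}[\N 1.3, 2.16]
\label{example:split}
Let $\mu_d^3$ act on $Y=\{x_1y_1+x_2y_2+x_3y_3=0\}\subset\PP^5$ by $(x_i,y_i)\mapsto(\zeta_ix_i,\zeta_i^{-1}y_i)$.
It fixes only the six coordinate points of $Y$. Apply Lemma~\ref{lemma:Bertini} with the basis $x_i,y_i$.
For $d=3$ we get \N 1.3. For $d=2$ we get a $V_4$ containing the invariant smooth conic $y_1=y_2=y_3=0$, whose blowup lies in \N 2.16.
\end{example}

\begin{example}[\N 1.1, 1.5, 1.12, 2.2, 2.3, 2.8, 2.18, 3.1, 3.4]
Take the double cover of Lemma~\ref{lemma:Bertini} for the following pairs.
$$
\begin{array}{c|ccccccc}
 & 1.1 & 1.12 & 2.2 & 2.18 & 2.8 & 3.1 & 1.5\\ \hline
Y & \PP^3 & \PP^3 & \PP^1\times\PP^2 & \PP^1\times\PP^2 & V_7 & (\PP^1)^3 & V_5\\
L & \OO(3) & \OO(2) & \OO(1,2) & \OO(1,1) & -\frac12K_Y & -\frac12K_Y & -\frac12K_Y
\end{array}
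$$
All these $Y$ are toric except $V_5$, for which we take $A=\Gamma$, acting linearly on binary sextics.
This group fixes no sextic with a root of multiplicity at least $5$.
It fixes only finitely many points of $\mathrm{PGL}_2(\CC)/\mathfrak{S}_4$, because its normalizer is finite.
So the lemma applies.

By Bertini's theorem, the preimage of a coordinate line in the second cover is smooth,
and so is the preimage of $\PP^1\times[1:0:0]$ in the fourth. Blowing up these curves, we get \N 2.3 and \N 3.4.
\end{example}

\begin{example}[\N 3.9]
Let $f=x^4+y^4+z^4$, and let $X$ be the conic bundle $u^2+v^2=fw^2$ over $\PP^2$, where $u,v,w$ have weights $2,2,0$.
The map $[u+iv:w]=[fw:u-iv]$ is the blowup of $\PP(\OO\oplus\OO(2))$ along the quartic $f=0$ in a positive section,
so $X$ lies in \N 3.9. A point fixed by all sign changes of $x,y,z,u,v$ would lie over a coordinate point of $\PP^2$,
and would be a coordinate point of the conic $u^2+v^2=w^2$. There is no such point.
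\end{example}

The next examples are built from the Klein group.

\begin{example}[\N 3.5, 3.17, 4.3, 4.6, 4.8, 4.13]
The action of $\Gamma$ on $t$ induces an action on $t^n$.
So $\Gamma$ acts without fixed points on $(\PP^1)^3$, preserving the curve $(t,t,t^n)$.
For $n=0,1,2,3$, its blowup lies in \N 4.8, 4.6, 4.3, 4.13, respectively.
In the same way, the curve $(t^5,[1:t:t^2])$ in $\PP^1\times\PP^2$ gives \N 3.5.
The member of \N 3.17 is $\{q(p,p')=0\}\subset\PP^1\times\PP^1\times\PP^2$, where $q$ runs over symmetric bilinear forms on $\CC^2$.
It is also $\Gamma$-invariant.
\end{example}

\begin{example}[\N 4.1]
Every smooth divisor $\{t_0f+t_1g=0\}\subset(\PP^1)^3\times\PP^1$ of degree $(1,1,1,1)$ is the blowup of $(\PP^1)^3$
along the smooth elliptic curve $C=\{f=g=0\}$. Each projection $C\to\PP^1$ has degree $2$,
so it is the quotient by an involution $p\mapsto a-p$. Translations by $C[2]$ commute with this involution and differ from it.
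Hence $C[2]\simeq\Gamma$ acts faithfully on each factor $\PP^1$, and the product action preserves $C$.
\end{example}

\begin{example}[\N 3.2]
Let $P=\PP(\OO\oplus\OO(-1,-1)^{\oplus2})$ over $\PP^1_{s_0,s_1}\times\PP^1_{t_0,t_1}$,
with fibre coordinates $w,y_0,y_1$ such that $ws_it_j$ and $y_k$ have the same degree. Define $X\subset P$ by
$$
t_0y_0^2+t_1y_1^2+(t_0^3+2t_1^3)(ws_0)^2+(2t_0^3+t_1^3)(ws_1)^2=0.
$$
On $w=0$ the $t$-derivatives are $y_0^2$ and $y_1^2$, so $X$ is smooth there.
On $w=1$ the equation is $\sum c_k(t)z_k^2=0$, where $\prod c_k$ has simple roots.
If the $z$-derivatives vanish, then exactly one $z_k$ is nonzero and $c_k(t)=0$, so some $t$-derivative is nonzero.
Thus $X$ is smooth. As $X\cap\{w=0\}$ is irreducible, $X$ lies in \N 3.2.
It is preserved by the simultaneous sign change of $s_1$ and $y_1$, and by the exchange of the indices $0$ and $1$ in all variables.
The commutator $(s,y)\mapsto(-s,-y)$ of these involutions is trivial on $P$, and they induce $\Gamma$ on $\PP^1_{s_0,s_1}$.
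\end{example}

\begin{example}[\N 1.17, 2.19, 2.25, 2.27, 2.33, 3.6, 3.12, 3.25, 4.12, 5.2]
The linear maps sending $(x_0,x_1,x_2,x_3)$ to $(x_0,-x_1,x_2,-x_3)$ and to $(x_1,x_0,-x_3,-x_2)$ anticommute.
So they generate a Klein group without fixed points on $\PP^3$ (\N 1.17). The lines
$$
L_c=\{x_2=cx_0,\ x_3=-cx_1\}
$$
are invariant and pairwise disjoint, and $x_0x_1=0$ cuts out an orbit of length two on each of them.
Blowing up one or two of these lines, we get \N 2.33 and \N 3.25.
Blowing up also the two fibres over one such orbit, we get \N 4.12 and \N 5.2.

On the quadric $[1:s:t:st]$, the generators send $(s,t)$ to $(-s,t)$ and to $(1/s,-t)$.
Let $f$ be a polynomial of degree $n$ such that $f(t)f(-t)$ has simple roots. The closure $C_f$ of
$$
s^2f(-t)=f(t)
$$
is an invariant smooth curve of degree $n+2$ and genus $n-1$. For $n=1,2,3$, its blowup lies in \N 2.27, 2.25, 2.19, respectively.
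If $c\ne0$, then $L_c$ meets the quadric at $(0,c)$ and $(\infty,-c)$, so a general $L_c$ misses $C_f$.
Blowing up $C_f\cup L_c$ for $n=1,2$, we get \N 3.12 and \N 3.6.

Every member of \N 2.25 arises in this way. Indeed, any four distinct points of $\PP^1$ can be moved to $\pm a,\pm b$,
so every elliptic curve is isomorphic to some $C_f$. Its quartic embeddings in $\PP^3$ are all projectively equivalent,
because line bundles of degree $4$ differ by translations.
\end{example}

\begin{example}[\N 2.4]
The maps sending $(x_0,x_1,x_2,x_3)$ to $(x_1,x_0,x_3,x_2)$ and to $(x_2,-x_3,x_0,-x_1)$ also anticommute. They preserve the curve
$$
x_0^3+x_1^3+2x_2^3+2x_3^3=2x_0^3-2x_1^3+x_2^3-x_3^3=0,
$$
which is smooth because the four ratios of corresponding coefficients are distinct. Its blowup lies in \N 2.4.
\end{example}

\begin{example}[\N 2.32, 3.13, 4.7]
\label{example:flag}
Let $W=\{\sum x_iy_i=0\}\subset\PP^2\times\PP^2$ (\N 2.32).
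Let $A$ be generated by the simultaneous sign changes of $x_i$ and $y_i$ and by the exchange of the factors.
A fixed point would be $(p,p)$ for a coordinate point $p$, and such a point is not in $W$.
Blowing up the intersection of $W$ with the diagonal, we get \N 3.13.
Blowing up the two disjoint curves $x=[1:0:0]$ and $y=[1:0:0]$, we get \N 4.7.
\end{example}

\begin{example}[\N 2.21]
Realize $Q$ as $\{\mathrm{tr}(M^2)=0\}$ in the space $\PP^4$ of traceless symmetric $3\times3$ matrices.
On $Q$ we have $M^4=\det(M)M$ by the Cayley--Hamilton theorem, so $M\mapsto M^2$ is a birational involution of $Q$.
The entries of $M^2$ are six linearly independent quadrics vanishing on the twisted quartic $\{vv^T : v^Tv=0\}$, so they generate its ideal.
Thus the closure $X\subset Q\times Q$ of the graph is the blowup of this curve, and $X$ lies in \N 2.21.
Let $A$ be generated by conjugations by diagonal sign matrices and by the exchange of the factors.
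The conjugations fix only two points of $Q$, namely $\mathrm{diag}(1,\omega,\omega^2)$ and $\mathrm{diag}(1,\omega^2,\omega)$.
Squaring exchanges these points, so $X^A=\varnothing$.
\end{example}

\begin{example}[\N 1.6, cf.\ \cite{Beauville}]
By a construction of Mukai \cite[Example~2.11]{Prokhorov}, the group $\mathrm{SL}_2(\mathbb{F}_8)$ acts faithfully
on a smooth member $X$ of \N 1.6. Its Sylow $2$-subgroup $A$ is $(\ZZ/2\ZZ)^3$, and its involutions are all conjugate.
If $A$ fixed a point, it would act on the tangent space as the full group of sign changes.
Then one involution, and hence every involution, would fix a surface pointwise.
These surfaces are ample, so those of three involutions $g,h,gh\in A$ would have a common point.
On the tangent space at this point, $g$, $h$ and $gh$ would all have determinant $-1$, which is absurd.
\end{example}

The last series relies on projective duality.

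\begin{lemma}
\label{lemma:duality}
Let $\Sigma\subset\PP(V)$ be a smooth variety whose dual variety is a hypersurface $\{\Delta=0\}$ of degree at least $2$.
Let $h\colon\CC^r\to V^*$ be a homogeneous polynomial map such that $\Delta\circ h$ defines a smooth hypersurface in $\PP^{r-1}$.
Then the divisor $\{h(t)(x)=0\}\subset\Sigma\times\PP^{r-1}$ is smooth.
If $h$ is linear, then the intersection $\Sigma_h$ of $\Sigma$ with all hyperplanes $h(t)=0$ is smooth of codimension $r$.
\end{lemma}

\begin{proof}
If either assertion fails, there are $t\ne0$ and $x\in\Sigma$ such that $h(t)$ vanishes on the embedded tangent space
of $\Sigma$ at $x$, and all $\partial_ih(t)$ vanish at $x$. Then $\Delta(h(t))=0$.
By the biduality theorem, the differential of $\Delta$ at $h(t)$, viewed as a vector in $V$, is a possibly zero multiple of $x$.
By the chain rule, $\Delta\circ h$ is singular at $t$.
\end{proof}

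\begin{example}[\N 3.3]
Let $\Sigma=\{m_0^2+\dots+m_3^2=0\}\simeq\PP^1\times\PP^1$, and let $h=(x^2+y^2+z^2,cyz,czx,cxy)$ with $c^2=-2$.
Then $\Delta\circ h=x^4+y^4+z^4$, so we get a smooth divisor of degree $(1,1,2)$ in $\PP^1\times\PP^1\times\PP^2$.
It is preserved by the sign changes of $x,y,z$ if these act on each $m_k$ as they do on the corresponding entry of $h$.
The four characters are distinct, so there is no fixed point in $\Sigma$.
\end{example}

\begin{example}[\N 2.12, 2.24, 3.7]
Let $\sigma=\mathrm{diag}(1,\zeta,\dots,\zeta^{n-1})$, where $\zeta$ is a primitive $n$-th root of unity,
and let $\tau$ be the cyclic permutation matrix. They commute up to the scalar $\zeta^{\pm1}$,
so they generate a group $(\ZZ/n\ZZ)^2$ without fixed points on $\PP^{n-1}$.
Let it act on the Segre variety $\Sigma=\PP^{n-1}\times(\PP^{n-1})^*$, for which $\Delta=\det$.
The span of $1,\sigma,\tau$ is invariant under conjugation, and
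$$
\det(x+y\sigma+z\tau)=x^n\pm y^n\pm z^n.
$$
So $\Sigma_h$ is smooth and invariant for $h=x+y\sigma+z\tau$. For $n=4$ it lies in \N 2.12.
For $n=3$ it is an elliptic curve in $W$, whose blowup lies in \N 3.7.
Finally, take $n=3$ and use the same matrices on both factors of $\PP^2\times\PP^2$.
They preserve the smooth divisor $\sum x_iy_i^2=0$, which lies in \N 2.24.
\end{example}

\begin{example}[\N 1.7, cf.\ \cite{TZ}]
Let $\Sigma=\mathrm{Gr}(2,\CC^3\oplus\CC^3)$, so that $\Delta$ is the Pfaffian.
Write $K(b)$ for the skew matrix of the cross product with $b\in\CC^3$. For $\lambda^3=-2$, set
$$
S=\begin{pmatrix}\lambda x&z&y\\ z&\lambda y&x\\ y&x&\lambda z\end{pmatrix},\qquad
h=\begin{pmatrix}K(b_+)&S\\ -S&K(b_-)\end{pmatrix},\qquad b_\pm=(u,\pm v,0)^T.
$$
Then $\mathrm{Pf}(h)=\pm\det S\pm b_+^TSb_-=\pm\lambda(x^3+y^3+z^3)\pm\lambda(xu^2-yv^2)$.
This cubic is smooth, so $\Sigma_h$ is a smooth member of \N 1.7.
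It is preserved by the anticommuting maps $(p,q)\mapsto(p,-q)$ and $(p,q)\mapsto(q,p)$.
A two-dimensional subspace invariant under both is spanned by $(p,0)$ and $(0,p)$ for some $p\ne0$. It belongs to $\Sigma_h$ only if
$$
\lambda p_1^2+2p_2p_3=\lambda p_2^2+2p_3p_1=\lambda p_3^2+2p_1p_2=0.
$$
Since $\lambda^3\ne0,-8$, these equations force $p=0$.
\end{example}

\begin{example}[\N 1.8]
Let $\Sigma=\mathrm{LGr}(3,6)\subset\PP(V)=\PP^{13}$, and identify $V^*$ with $V$ by the wedge product.
Let $e_1^\pm,e_2^\pm,e_3^\pm$ be a symplectic basis of $\CC^6$.
Let $A$ consist of the maps $e_i^\pm\mapsto t_i^{\pm1}e_i^\pm$ with $t_1^2=t_2^2=t_3^2=\pm1$.
The six characters $t_i^{\pm1}$ are distinct, so $\Sigma^A$ consists of the eight points $e_1^\pm\wedge e_2^\pm\wedge e_3^\pm$.
On their span, let $x_0,\dots,x_3$ be the coefficients of the vectors with an even number of minus signs,
and let $y_0,\dots,y_3$ be those of the vectors with the opposite signs.
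The group $A$ scales all $x_k$ by one character and all $y_k$ by another.
By the formula in \cite[\S2]{IR}, the dual variety of $\Sigma$ is a quartic that restricts to this span as Cayley's hyperdeterminant
$$
\Delta=2\sum x_k^2y_k^2-\Big(\sum x_ky_k\Big)^2+4x_0x_1x_2x_3+4y_0y_1y_2y_3.
$$
Define $h$ by $x=(as,\,s+t,\,s+\omega t,\,s+\omega^2t)$ and $y=(z,z,z,z)$, where $a^2=6a+3$.
Its image is $A$-invariant. The first two terms of $\Delta$ cancel, and
$$
\Delta\circ h=4as(s^3+t^3)+4z^4.
$$
So $\Sigma_h$ is a smooth member of \N 1.8.
It misses $\Sigma^A$, because none of the eight coordinates of $h$ is identically zero.
\end{example}

\begin{example}[\N 1.9]
Let $\Sigma\subset\PP(\mathfrak{g}_2)$ be the adjoint variety, and identify $\mathfrak{g}_2^*$ with $\mathfrak{g}_2$ by the Killing form.
Then $\Delta$ is the invariant sextic that restricts to a Cartan subalgebra as the product of the long roots,
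see \cite[Theorem~8.25]{Tevelev} or \cite[\S2]{KR}.
Hence, on the subalgebra $\mathfrak{sl}_3$ generated by the long root vectors $E_{ij}$,
it is proportional to the discriminant of the characteristic polynomial.

Let $A$ be the $3$-torsion subgroup of the diagonal torus $T\subset\mathrm{SL}_3(\CC)\subset G_2$.
Each component of $\Sigma^A$ contains a $T$-fixed point, that is, one of the six points $E_{ij}$.
The tangent weights at these points are roots, and no root is trivial on $A$. So $\Sigma^A$ consists of these six points. Set
$$
h=s(E_{12}+E_{23}+E_{31})+t(E_{21}+E_{32}-E_{13}).
$$
Both summands are eigenvectors of $A$, and each $E_{ij}$ pairs nontrivially with one of them.
So $\Sigma_h$ is invariant and misses $\Sigma^A$.
The characteristic polynomial of $h$ is $\xi^3-st\xi-(s^3-t^3)$.
Its discriminant $4s^3t^3-27(s^3-t^3)^2$ has six distinct roots, so $\Sigma_h$ is a smooth member of \N 1.9.
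\end{example}

This exhausts the second and the third lists, and the Main Theorem is proved.

\appendix

\section{Equivariance of the contractions}
\label{section:Picard}

The following fact can be read off from the known Mori cones \cite{Matsuki}, see also \cite{Sharma-1}. We include a direct check.

\begin{lemma}
\label{lemma:Picard}
Each morphism $f\colon X\to Y$ in the proof of Lemma~\ref{lemma:positive} is $\Aut(X)$-equivariant.
Except in \N 5.1, each $f$-exceptional prime divisor is $\Aut(X)$-invariant.
\end{lemma}

\begin{proof}
An exceptional prime divisor is the only effective divisor in its class.
So it suffices to show that $\Aut(X)$ acts trivially on $\Pic(X)$, or, in \N 5.1, that it fixes $f^*\OO_Q(1)$.

Suppose that the Picard rank is two. The second extremal contraction has target $Q$ in \N 2.17, 2.26, 2.30,
target $\PP^3$ in \N 2.22, and a singular target in \N 2.15, 2.28. In the other cases it is a fibration.
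Its target is never isomorphic to $Y$, so the two extremal rays cannot be exchanged.

In higher rank, $f$ is the sequence of blowups given in the table.
Here $E_i$ is the total transform of the $i$-th exceptional divisor,
$H$ is the pullback of the hyperplane class of $\PP^3$, $Q$ or $\PP^2$, and $F$ is the pullback of a point of $\PP^1$.
The subvarieties blown up are disjoint unless stated otherwise, and in \N 3.14 the point is not in the plane of the cubic.
In \N 3.8 and \N 3.24, the 3-fold $X$ is a divisor in $\mathbb{F}_1\times\PP^2$, and $f$ is induced by the ruling of $\mathbb{F}_1$.
The curves of bidegree $(mn,n)$ in the table are complete intersections of divisors in $|nH|$ and $|F+mH|$.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|l|l|l|l}
\N & blowups & inequalities & generators $D$ & $K_X^2\cdot D$\\ \hline
\multicolumn{5}{c}{$Y=\PP^3$}\\ \hline
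3.11 & point, elliptic quartic through it & $b_1\geqslant b_2$, $a\geqslant b_1+b_2$ & $H$, $H-E_1$, $2H-E_1-E_2$ & 12, 9, 7\\
3.16 & point, twisted cubic through it & as in 3.11 & as in 3.11 & 13, 10, 11\\
3.23 & point, conic through it & as in 3.11 & as in 3.11 & 14, 11, 17\\
3.29 & point, line in $E_1$ & as in 3.11 & as in 3.11 & 16, 11, 23\\
3.30 & point, line through it & $a\geqslant b_1\geqslant b_2$ & $H$, $H-E_1$, $H-E_1-E_2$ & 15, 12, 8\\
3.26 & point, line & $a\geqslant b_1+b_2$ & $H$, $H-E_1$, $H-E_2$ & 15, 11, 9\\
3.14 & point, plane cubic & $a\geqslant b_1+b_2$, $a\geqslant 3b_2$ & $H$, $H-E_1$, $3H-E_2$, & 13, 9, 27,\\
 & & & $3H-2E_1-E_2$ & 19\\
3.18 & line, conic & $a\geqslant b_1+2b_2$ & $H$, $H-E_1$, $2H-E_2$ & 13, 7, 16\\
4.9 & line, line, fibre of $E_1$ & $a\geqslant b_1+b_2+b_3$ & $H$, $H-E_1$, $H-E_2$, $H-E_3$ & 14, 7, 8, 11\\ \hline
\multicolumn{5}{c}{$Y=Q$}\\ \hline
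3.15 & line, conic & $a\geqslant b_1+b_2$ & $H$, $H-E_1$, $H-E_2$ & 15, 10, 7\\
5.1 & conic, three fibres of $E_1$ & $a\geqslant b_1+b_i$, & $H$, $H-E_1$, $H-E_i$, & 16, 5, 13,\\
 & (here $i\ne j$ are in $\{2,3,4\}$) & $2a\geqslant 2b_1+b_2+b_3+b_4$ & $H-E_i-E_j$ & 10\\ \hline
\multicolumn{5}{c}{$Y=\PP^1\times\PP^2$}\\ \hline
3.8 & curve $(4,2)$ & $c\geqslant b_1$, $a\geqslant 2b_1$ & $F$, $H$, $F+2H-E_1$ & 5, 10, 9\\
3.21 & curve $(2,1)$ & as in 3.8 & as in 3.8 & 7, 11, 20\\
3.22 & curve $(0,2)$ & as in 3.8 & as in 3.8 & 9, 10, 21\\
3.24 & curve $(1,1)$ & $c\geqslant b_1$, $a\geqslant b_1$ & $F$, $H$, $F+H-E_1$ & 8, 11, 12\\
4.5 & curves $(2,1)$ and $(1,0)$ & $c\geqslant b_1$, $a\geqslant 2b_1$, & $F$, $H$, $H-E_2$, $F+2H-E_1$, & 6, 11, 7, 19,\\
 & & $a\geqslant b_1+b_2$ & $F+2H-E_1-E_2$ & 15\\
4.11 & curve $(1,0)$, fibre of $E_1$ & $c\geqslant b_2$, $a\geqslant b_1+b_2$ & $F$, $H$, $H-E_1$, $F+H-E_2$ & 8, 12, 7, 17
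\end{tabular}
\end{center}

Let $aH+cF-\sum b_iE_i$ be nef, where the term $cF$ is present only for $Y=\PP^1\times\PP^2$.
Intersect it with the curves contracted by $f$, and with lifts of the lines in $Y$ that meet the centres.
In \N 5.1, intersect it also with the lift of the conic on which $H-E_1$ is trivial.
We obtain $b_i\geqslant0$ and the inequalities in the third column.
The cone they define is generated by the classes in the fourth column.
These classes are base point free, because the corresponding forms on $Y$ cut out the relevant centres scheme-theoretically.
So they are the primitive generators of the extremal rays of the nef cone.

The last column follows from the usual rules. Blowing up a point does not change $K^2\cdot D$ for a pulled back class $D$,
and gives $K^2\cdot E=4$. Blowing up a curve $C$ of genus $g$ lowers $K^2\cdot D$ by $D\cdot C$,
and gives $K^2\cdot E=-K\cdot C+2-2g$.

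The group $\Aut(X)$ permutes the generators and preserves their degrees.
In each row other than \N 5.1 the degrees are distinct, so the action on $\Pic(X)$ is trivial.
In \N 5.1, the class $H$ is the only generator of degree $16$.
\end{proof}

\end{document}
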